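\documentclass[reqno]{amsart}

\usepackage{amssymb,mathtools,mathrsfs,a4wide,enumerate}
\usepackage[utf8]{inputenc}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\inner}[1]{\langle#1\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\di}{\mathrm{d}}

\begin{document}

\title[A short proof of the monotonicity test for extreme inclusions]{A short proof of the monotonicity test for extreme inclusions in electrical impedance tomography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Candiani, Dard\'e, Garde, and Hyv\"onen showed that two inequalities between local Neumann-to-Dirichlet maps decide whether a test set contains an unknown inclusion, even if the inclusion has perfectly insulating, perfectly conducting, and finite parts at the same time. We give a short, self-contained proof of their theorem. A wrongly ordered pair of boundary maps is turned into an interior estimate by inserting one cut-off potential in the Dirichlet principle, and this estimate is contradicted by duality and unique continuation. The argument involves no limits of conductivities and no extensions of potentials into insulators, and it treats all types of inclusions at once.
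\end{abstract}

\maketitle

\noindent Keywords: electrical impedance tomography, monotonicity method, extreme inclusions, Dirichlet principle.

\smallskip
\noindent 2020 Mathematics Subject Classification: 35R30, 35R05, 47H05.

\section{Introduction}

In \emph{electrical impedance tomography} (EIT), currents are driven through the surface of a body, and the resulting surface voltages are used to draw conclusions about the conductivity inside. The idealized data form the \emph{Neumann-to-Dirichlet} (ND) map; see \cite{Borcea,Uhlmann} for surveys. Often one only wants to find the \emph{inclusions}, that is, the region where the conductivity departs from a known background.

The \emph{monotonicity method} does this by comparing the measured ND map with those of test conductivities. It was proposed by Tamburrino and Rubinacci \cite{TR}. For conductivities with positive lower and finite upper bounds, Harrach and Ullrich \cite{HU} proved that it recovers the outer shape of the inclusions, by means of Gebauer's localized potentials \cite{Gebauer}; see also \cite{GS}. Candiani, Dard\'e, Garde, and Hyv\"onen \cite[Theorem~3.7]{CDGH} then admitted \emph{extreme} inclusions, in which the conductivity is $0$ or $\infty$, alongside finite perturbations of both signs. Their theorem is the subject of this paper.

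The proof in \cite{CDGH} rests on a convergence theorem for truncated conductivities, an extension operator into the insulators, three two-sided monotonicity estimates, and a lemma that carries localized potentials over to extreme conductivities. It ends with four cases, each handled by splitting a difference of ND maps into four terms. Garde and Hyv\"onen \cite{GH} later used energy minimization to compare extreme conductivities, but their extension of the theorem invokes \cite{CDGH} and its four cases. The anisotropic version \cite[Theorem~12.2]{GJZ1} follows the same approach, and its authors stress that no short proof of the difficult implication is available. The non-self-adjoint version \cite{GJZ2} is deduced from the anisotropic one. In linear elasticity, too, the localization is first obtained for finite parameters and then transferred to extreme ones \cite{EGH}.

Our proof needs none of these tools. To compare two conductivities, we work only with potentials for the one that is \emph{larger} near the point of interest. We multiply such a potential by a cut-off function that vanishes wherever the two conductivities may be wrongly ordered. The product is admissible in the Dirichlet principle for the other conductivity, whatever the values of the two in the region that was cut away. This gives the one estimate of the paper, inequality \eqref{eq:key}. The resulting comparison theorem covers the four cases of \cite{CDGH} simultaneously.

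Several ingredients are borrowed. The energy characterization of extreme ND maps, and the idea of replacing a conductivity by a more convenient bound, appear in \cite{GH}. Combining duality with unique continuation is the Lax--Malgrange argument for Runge approximation \cite{Lax,Malgrange}, which also underlies \cite{Gebauer}. Approaching the inclusion from the boundary through a region where the perturbation has one sign is the strategy of \cite{HU,GS,CDGH}. Our contribution is the cut-off comparison, which allows the duality argument to be run once, directly in the energy space of an extreme conductivity. Apart from textbook facts on Sobolev spaces and the Hahn--Banach and Riesz theorems, everything is proved below.

Section~\ref{sec:continuum} sets up the forward problem, and Section~\ref{sec:main} states the results. The comparison theorem is proved in Section~\ref{sec:compare}, and the reconstruction theorem is deduced from it in Section~\ref{sec:general}.

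\subsection{Notational remarks}

For self-adjoint operators, $A_1\geq A_2$ means that $A_1-A_2$ is positive semidefinite. All functions are real-valued. Nothing is lost by this, since the ND maps on complex-valued currents are the complexifications of the real ones and are ordered in the same way. We write $L^\infty_+(E)$ for the bounded measurable functions on $E$ with a positive lower bound, and $\chi_E$ for the characteristic function of $E$. Coefficients are modified on a null set, if necessary, so that all assumed bounds hold everywhere. Balls are open, and $c$ denotes a positive constant that may change between occurrences.

\section{The continuum model} \label{sec:continuum}

Fix a bounded Lipschitz domain $\Omega\subset\R^d$, $d\geq2$, with $\R^d\setminus\overline\Omega$ connected, and a nonempty relatively open set $\Gamma\subseteq\partial\Omega$. We write $\inner{\cdot,\cdot}$ for the inner product of $L^2(\Gamma)$ and $L^2_\diamond(\Gamma)$ for the subspace of mean-free functions. Let $\mathcal A$ be the family of sets $C\subset\Omega$ such that $C$ is the closure of an open set, has Lipschitz boundary, and $\Omega\setminus C$ is connected. The empty set is allowed.

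By a \emph{conductivity} we mean a measurable function $\sigma\colon\Omega\to[0,\infty]$ whose zero set $Z_\sigma$ belongs to $\mathcal A$ and whose restriction to $\{0<\sigma<\infty\}$ is of class $L^\infty_+$. Its energy space and energy form are
\begin{equation*}
\mathscr H_\sigma:=\{v\in H^1(\Omega\setminus Z_\sigma)\mid \nabla v=0\text{ a.e.\ where }\sigma=\infty\},
\qquad
a_\sigma(u,v):=\int_{\{0<\sigma<\infty\}}\sigma\nabla u\cdot\nabla v\,\di x.
\end{equation*}
The space $\mathscr H_\sigma$ is closed in $H^1(\Omega\setminus Z_\sigma)$. By the Poincar\'e inequality, $a_\sigma$ is an inner product on $\mathscr H_\sigma/\R$ that induces the quotient topology. Hence every bounded linear functional on $\mathscr H_\sigma$ that vanishes on constants equals $a_\sigma(w,\cdot)$ for some $w\in\mathscr H_\sigma$, unique up to a constant.

In particular, each current density $f\in L^2_\diamond(\Gamma)$ has a \emph{potential} $u\in\mathscr H_\sigma$, determined up to a constant by
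\begin{equation} \label{eq:weak}
a_\sigma(u,v)=\inner{f,v|_\Gamma},\qquad \forall v\in\mathscr H_\sigma.
\end{equation}
The local ND map $\Lambda(\sigma)$ sends $f$ to $u|_\Gamma$, with the constant chosen so that $u|_\Gamma\in L^2_\diamond(\Gamma)$. It is bounded and self-adjoint, and for the conductivities of \cite[Section~2]{CDGH} it is the map defined there. Expanding $a_\sigma(u-v,u-v)\geq0$ gives the \emph{Dirichlet principle}
\begin{equation} \label{eq:dirichlet}
\inner{\Lambda(\sigma)f,f}=a_\sigma(u,u)=\max_{v\in\mathscr H_\sigma}\bigl(2\inner{f,v|_\Gamma}-a_\sigma(v,v)\bigr).
\end{equation}

\begin{lemma}[Monotonicity] \label{lemma:mono}
If two conductivities satisfy $\tau\leq\sigma$, then $\Lambda(\tau)\geq\Lambda(\sigma)$.
\end{lemma}

\begin{proof}
We have $Z_\sigma\subseteq Z_\tau$ and $\{\tau=\infty\}\subseteq\{\sigma=\infty\}$. Thus each $v\in\mathscr H_\sigma$ restricts to an element of $\mathscr H_\tau$ with the same trace on $\Gamma$ and with $a_\tau(v,v)\leq a_\sigma(v,v)$. Now use \eqref{eq:dirichlet}.
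\end{proof}

\section{Main results} \label{sec:main}

From now on, $\gamma_0\in L^\infty_+(\Omega)$ is a background conductivity with the following property.

\begin{definition} \label{def:ucp}
We say that $\gamma_0$ satisfies the \emph{unique continuation principle} (UCP) if, for each relatively open connected $U\subseteq\overline\Omega$ that meets $\Gamma$, the only weak solution $w\in H^1(U\cap\Omega)$ of $\nabla\cdot(\gamma_0\nabla w)=0$ with vanishing Cauchy data on $U\cap\Gamma$ is $w=0$.
\end{definition}

The first result is a local converse of Lemma~\ref{lemma:mono}. It assumes no relation between the two conductivities on the set $K$.

\begin{theorem} \label{thm:compare}
Let $\gamma_0$ satisfy the UCP and let $K\subset\Omega$ be compact. Let $B$ be a ball with $\overline B\subset\Omega\setminus K$ that is joined to $\Gamma$ by a path in $\overline\Omega\setminus K$. If the conductivities $\sigma$ and $\tau$ satisfy
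\begin{equation} \label{eq:order}
\tau\leq\gamma_0\leq\sigma\ \text{ in }\Omega\setminus K
\qquad\text{and}\qquad
\tau+\beta\leq\sigma\ \text{ in }B
\end{equation}
for some $\beta>0$, then $\Lambda(\sigma)\not\geq\Lambda(\tau)$.
\end{theorem}

The unknown conductivities are those of \cite[Definition~3.6]{CDGH}.

\begin{definition}[Indefinite inclusion] \label{def:indefinite}
Let $D\in\mathcal A$ be the disjoint union of measurable sets $D_0$, $D_{\mathrm F}^-$, $D_{\mathrm F}^+$, and $D_\infty$. Put $D^-:=D_0\cup D_{\mathrm F}^-$ and $D^+:=D_\infty\cup D_{\mathrm F}^+$, and assume:
\begin{enumerate}[(i)]
\item $D_0\in\mathcal A$, and $D_\infty$ is the closure of an open set with Lipschitz boundary.
\item Each open set $W$ that meets $\partial D$ contains a relatively open subset $V$ of $D$ that meets $\partial D$ and lies either in $D^-$ or in $D^+$.
\item $\gamma_\pm\in L^\infty_+(D_{\mathrm F}^\pm)$ satisfy $\sup_{D_{\mathrm F}^-}(\gamma_--\gamma_0)<0<\inf_{D_{\mathrm F}^+}(\gamma_+-\gamma_0)$.
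\end{enumerate}
We call $D$ an \emph{indefinite inclusion} and associate with it the conductivity
\begin{equation*}
\gamma:=\begin{cases}
0&\text{in }D_0,\\
\gamma_\pm&\text{in }D_{\mathrm F}^\pm,\\
\infty&\text{in }D_\infty,\\
\gamma_0&\text{in }\Omega\setminus D.
\end{cases}
\end{equation*}
\end{definition}

For $C\in\mathcal A$ and $\alpha\in\{0,\infty\}$, let $\gamma_{\alpha,C}$ equal $\alpha$ in $C$ and $\gamma_0$ in $\Omega\setminus C$, and set $\Lambda_\alpha(C):=\Lambda(\gamma_{\alpha,C})$. We can now state \cite[Theorem~3.7]{CDGH}.

\begin{theorem} \label{thm:general}
Let $\gamma_0$ satisfy the UCP, and let $D$ and $\gamma$ be given by Definition~\ref{def:indefinite}. Then, for every $C\in\mathcal A$,
\begin{equation*}
D\subseteq C\qquad\text{if and only if}\qquad\Lambda_0(C)\geq\Lambda(\gamma)\geq\Lambda_\infty(C).
\end{equation*}
Consequently, $D=\bigcap\{C\in\mathcal A\mid\Lambda_0(C)\geq\Lambda(\gamma)\geq\Lambda_\infty(C)\}$.
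\end{theorem}

\subsection{Additional remarks on the main results}

\subsubsection*{On Definition~\ref{def:ucp}:}
\begin{enumerate}[(i)]
\item In \cite[Definition~3.3]{CDGH} the UCP is formulated relative to a set $U$, and the reference to $U$ is dropped when $U=\overline\Omega$. The hypothesis is then applied in proper subsets of $\overline\Omega$; see Lemma~5.2 and Section~6 there. Definition~\ref{def:ucp} spells out this local meaning, in which the hypothesis is used in \cite{CDGH}. We keep only the part that concerns Cauchy data, and we apply it in a single set $U$.
\end{enumerate}

\subsubsection*{On Theorem~\ref{thm:compare} and Theorem~\ref{thm:general}:}
\begin{enumerate}[(i)]
\setcounter{enumi}{1}
\item As in \cite{CDGH}, one inequality suffices for a definite inclusion. Section~\ref{sec:general} shows that only $\Lambda_0(C)\geq\Lambda(\gamma)$ has to be checked if $D^+=\emptyset$, and only $\Lambda(\gamma)\geq\Lambda_\infty(C)$ if $D^-=\emptyset$.
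\item The nonlinear tests of \cite[Theorem~3.5]{CDGH} also follow. For $D\in\mathcal A$ and open $G\subseteq\Omega$, they say that $G\subset D$ is equivalent to $\Lambda_0(D)\geq\Lambda(\gamma_0-\beta\chi_G)$ when $0<\beta<\inf\gamma_0$, and to $\Lambda(\gamma_0+\beta\chi_G)\geq\Lambda_\infty(D)$ when $\beta>0$. If $G\subset D$, apply Lemma~\ref{lemma:mono}. Otherwise, apply Theorem~\ref{thm:compare} with $K=D$ and $\overline B\subset G\setminus D$. The convergence theorem and the linearized tests of \cite{CDGH} are separate results, which we neither use nor reprove.
\end{enumerate}

\section{Proof of Theorem~\ref{thm:compare}} \label{sec:compare}

Suppose that $\Lambda(\sigma)\geq\Lambda(\tau)$. Lower $\sigma$ to $\min\{\sigma,\gamma_0+\beta\}$ in $B$ and to $\gamma_0$ in $\Omega\setminus(K\cup B)$. This preserves \eqref{eq:order} and, by Lemma~\ref{lemma:mono}, the inequality $\Lambda(\sigma)\geq\Lambda(\tau)$. We may therefore assume that $\sigma$ is bounded in $B$ and equals $\gamma_0$ in $\Omega\setminus(K\cup B)$.

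Choose a relatively open set $N\subseteq\overline\Omega$ that contains $\partial\Omega$, $\overline B$, and the given path, and satisfies $\overline N\cap K=\emptyset$. Choose $\phi\in C^\infty(\R^d)$ equal to $1$ on $N$ and to $0$ near $K$. With $R:=\Omega\setminus(N\cup K)$, define a continuous seminorm on $\mathscr H_\sigma$ by
\begin{equation*}
p(v):=\Bigl(\int_R\bigl(\abs{v}^2+\abs{\nabla v}^2\bigr)\,\di x\Bigr)^{1/2}.
\end{equation*}
Let $\mathscr S\subseteq\mathscr H_\sigma$ be the linear space of all solutions of \eqref{eq:weak}, as $f$ ranges over $L^2_\diamond(\Gamma)$. It contains the constants.

\subsection{The cut-off estimate}

Let $u\in\mathscr S$ have current density $f$. By \eqref{eq:order}, $K$ contains both $Z_\sigma$ and $\{\tau=\infty\}$. Since $\phi$ vanishes near $K$, the product $\phi u$, continued by zero, defines an element of $\mathscr H_\tau$. It has the same trace on $\Gamma$ as $u$, so \eqref{eq:dirichlet} gives
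\begin{equation*}
a_\sigma(u,u)=\inner{\Lambda(\sigma)f,f}\geq\inner{\Lambda(\tau)f,f}\geq2\inner{f,u|_\Gamma}-a_\tau(\phi u,\phi u)=2a_\sigma(u,u)-a_\tau(\phi u,\phi u).
\end{equation*}
Thus $a_\sigma(u,u)\leq a_\tau(\phi u,\phi u)$. In $N$ we have $\phi u=u$ and $\tau\leq\sigma<\infty$, and in $R$ we have $\tau\leq\gamma_0$. Hence
\begin{equation} \label{eq:key}
\beta\int_B\abs{\nabla u}^2\,\di x\leq\int_N(\sigma-\tau)\abs{\nabla u}^2\,\di x\leq\int_R\tau\abs{\nabla(\phi u)}^2\,\di x\leq c\,p(u)^2,\qquad u\in\mathscr S.
\end{equation}

\subsection{Duality}

Let $x_1$ be the first coordinate function, and put
\begin{equation*}
\ell(v):=\int_B\sigma\nabla x_1\cdot\nabla v\,\di x,\qquad v\in\mathscr H_\sigma.
\end{equation*}
By \eqref{eq:key}, $\abs{\ell}\leq c\,p$ on $\mathscr S$. The Hahn--Banach theorem provides a linear functional $m$ on $\mathscr H_\sigma$ with $m=\ell$ on $\mathscr S$ and $\abs{m}\leq c\,p$ everywhere. The bounded functional $\ell-m$ vanishes on $\mathscr S$, and in particular on constants. So there is $w\in\mathscr H_\sigma$, with $w|_\Gamma$ mean free, such that
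\begin{equation*}
a_\sigma(w,v)=\ell(v)-m(v),\qquad\forall v\in\mathscr H_\sigma.
\end{equation*}
If $v\in\mathscr S$ is a potential for the current density $w|_\Gamma$, the left-hand side is $\inner{w|_\Gamma,w|_\Gamma}$ and the right-hand side is zero. Therefore $w|_\Gamma=0$. If instead $v\in H^1(\Omega)$ vanishes outside $N$, then $v$ defines an element of $\mathscr H_\sigma$ with $p(v)=0$, and so $m(v)=0$. For all such $v$,
\begin{equation} \label{eq:local}
\int_N\sigma\nabla w\cdot\nabla v\,\di x=\int_B\sigma\nabla x_1\cdot\nabla v\,\di x.
\end{equation}

\subsection{Completing the proof}

Let $B'\subset N\cap\Omega$ be a slightly larger ball concentric with $B$. The shell $B'\setminus\overline B$ is connected because $d\geq2$; let $U$ be the component of $N\setminus\overline B$ that contains it. The path from $\Gamma$ enters the shell before it reaches $\overline B$, so $U$ meets $\Gamma$. We have $\sigma=\gamma_0$ in $U\cap\Omega$. Hence \eqref{eq:local}, for $v$ supported in $U$, says that $\nabla\cdot(\gamma_0\nabla w)=0$ in $U\cap\Omega$, with vanishing Neumann data on $U\cap\partial\Omega$. Since also $w|_\Gamma=0$, the UCP gives $w=0$ in $B'\setminus\overline B$.

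Finally, take $v=\psi(w-x_1)$ in \eqref{eq:local}, where $\psi\in C_{\mathrm c}^\infty(B')$ equals $1$ in $B$. The shell contributes nothing, and we are left with
\begin{equation*}
\int_B\sigma\abs{\nabla(w-x_1)}^2\,\di x=0.
\end{equation*}
Thus $w-x_1$ is constant in $B$. The trace of $w$ on $\partial B$ is then nonconstant from the inside and zero from the outside, which is impossible for $w\in H^1(B')$.\hfill$\square$

\section{Proof of Theorem~\ref{thm:general}} \label{sec:general}

\subsubsection*{Proof of ``$\Rightarrow$''}
If $D\subseteq C$, then $\gamma_{0,C}\leq\gamma\leq\gamma_{\infty,C}$, and Lemma~\ref{lemma:mono} gives both inequalities.

\subsubsection*{Proof of ``$\Leftarrow$''}
Suppose $D\not\subseteq C$. As $\Omega\setminus C$ is a connected Lipschitz domain, some path in $\overline\Omega\setminus C$ leads from $\Gamma$ to $D\setminus C$. Its first point in $D$ belongs to $\partial D\setminus C$. Because $\partial D$ is Lipschitz, this point has an open neighborhood $W\subseteq\Omega\setminus C$ for which $W\setminus D$ is connected. By Definition~\ref{def:indefinite}(ii), there is a ball $O\subseteq W$, centered on $\partial D$, such that $O\cap D$ lies either in $D^+$ or in $D^-$.

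Set $K:=C\cup(D\setminus O)$. Since $D$ is the closure of an open set, there is a ball $B$ with $\overline B\subset O\cap D$. It is joined to $\Gamma$ in $\overline\Omega\setminus K$: follow the above path until it is in $W\setminus D$, continue within $W\setminus D$ to a point of $O\setminus D$, and then move within $O$ to $B$.

In $\Omega\setminus K$, both $\gamma_{0,C}$ and $\gamma_{\infty,C}$ equal $\gamma_0$, while $\gamma$ differs from $\gamma_0$ only in $O\cap D$. By Definition~\ref{def:indefinite}(iii) and $\inf\gamma_0>0$, there is $\beta>0$ with $\gamma\geq\gamma_0+\beta$ in $D^+$ and $\gamma\leq\gamma_0-\beta$ in $D^-$. Therefore \eqref{eq:order} holds with
\begin{equation*}
(\sigma,\tau)=\begin{cases}
(\gamma,\gamma_{\infty,C})&\text{if }O\cap D\subseteq D^+,\\
(\gamma_{0,C},\gamma)&\text{if }O\cap D\subseteq D^-.
\end{cases}
\end{equation*}
Theorem~\ref{thm:compare} yields $\Lambda(\gamma)\not\geq\Lambda_\infty(C)$ or $\Lambda_0(C)\not\geq\Lambda(\gamma)$, respectively. This proves the equivalence. The formula for $D$ follows because $D$ itself belongs to $\mathcal A$.\hfill$\square$

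\begin{thebibliography}{99}

\bibitem{Borcea}
L.~Borcea.
Electrical impedance tomography.
\emph{Inverse Problems}, 18:R99--R136, 2002.

\bibitem{CDGH}
V.~Candiani, J.~Dard\'e, H.~Garde, and N.~Hyv\"onen.
Monotonicity-based reconstruction of extreme inclusions in electrical impedance tomography.
\emph{SIAM J. Math. Anal.}, 52(6):6234--6259, 2020. arXiv:1909.12110.

\bibitem{EGH}
S.~Eberle-Blick, H.~Garde, and N.~Hyv\"onen.
Direct reconstruction of general elastic inclusions.
arXiv:2507.04831, 2025.

\bibitem{GH}
H.~Garde and N.~Hyv\"onen.
Reconstruction of singular and degenerate inclusions in Calder\'on's problem.
\emph{Inverse Probl. Imaging}, 16(5):1219--1227, 2022. arXiv:2106.07764.

\bibitem{GJZ1}
H.~Garde, D.~Johansson, and T.~Zacharopoulos.
Direct reconstruction of anisotropic self-adjoint inclusions in the Calder\'on problem.
arXiv:2509.10994, 2025.

\bibitem{GJZ2}
H.~Garde, D.~Johansson, and T.~Zacharopoulos.
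Reconstruction of non-self-adjoint anisotropic and complex inclusions in the Calder\'on problem.
arXiv:2605.05021, 2026.

\bibitem{GS}
H.~Garde and S.~Staboulis.
The regularized monotonicity method: detecting irregular indefinite inclusions.
\emph{Inverse Probl. Imaging}, 13(1):93--116, 2019.

\bibitem{Gebauer}
B.~Gebauer.
Localized potentials in electrical impedance tomography.
\emph{Inverse Probl. Imaging}, 2(2):251--269, 2008.

\bibitem{HU}
B.~Harrach and M.~Ullrich.
Monotonicity-based shape reconstruction in electrical impedance tomography.
\emph{SIAM J. Math. Anal.}, 45(6):3382--3403, 2013.

\bibitem{Lax}
P.~D. Lax.
A stability theorem for solutions of abstract differential equations, and its application to the study of the local behavior of solutions of elliptic equations.
\emph{Comm. Pure Appl. Math.}, 9:747--766, 1956.

\bibitem{Malgrange}
B.~Malgrange.
Existence et approximation des solutions des \'equations aux d\'eriv\'ees partielles et des \'equations de convolution.
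\emph{Ann. Inst. Fourier}, 6:271--355, 1956.

\bibitem{TR}
A.~Tamburrino and G.~Rubinacci.
A new non-iterative inversion method for electrical resistance tomography.
\emph{Inverse Problems}, 18(6):1809--1829, 2002.

\bibitem{Uhlmann}
G.~Uhlmann.
Electrical impedance tomography and Calder\'on's problem.
\emph{Inverse Problems}, 25(12):123011, 2009.

\end{thebibliography}

\end{document}
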